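\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tr}[1]{{}^{\mathsf T}\!#1}

\title{Balanced sequences of complexity $(d-1)n+1$ on every alphabet}
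\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq3$, we construct a continued fraction algorithm on the simplex of $d$-letter frequency vectors, together with substitutions realizing its matrices. All the sequences it produces are dendric and have factor complexity $(d-1)n+1$. They are balanced for all frequency vectors outside a set of Hausdorff dimension less than $d-1$, and the second Lyapunov exponent of the algorithm is negative. This extends to every alphabet a theorem of Cassaigne, Labb\'e and Leroy on three letters, and solves the problem they posed for $d\geq4$. It follows that, for every $k\geq2$, almost every translation of the $k$-dimensional torus has a balanced natural coding of complexity $kn+1$.
\end{abstract}

\maketitle

\section{Introduction}

Euclid's algorithm expands a positive vector of $\R^2$ as an infinite product of two elementary matrices. When the matrices are replaced by suitable substitutions, the expansion becomes a Sturmian word. This construction has three features. It realizes every pair of rationally independent letter frequencies. The word has only $p(n)=n+1$ factors of length $n$. Finally, the word is \emph{balanced}: the numbers of occurrences of a letter in two factors of equal length differ by a bounded amount.

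On an alphabet of $d$ letters, rationally independent frequencies force $p(n)\geq(d-1)n+1$, by a theorem of Tijdeman~\cite{Tij}. One therefore looks for balanced words that attain this bound and have prescribed frequencies. For $d=3$, Cassaigne, Labb\'e and Leroy~\cite{CLL} obtained such words for almost every frequency vector, using a two-dimensional continued fraction algorithm whose second Lyapunov exponent is negative. They left open the problem of finding, for $d\geq4$, an algorithm that generates balanced $\Scal$-adic words of complexity $(d-1)n+1$ for almost every frequency vector. We solve this problem for all $d$.

\subsection*{Results}
Fix $d\geq3$. Let $\A=\{1,\dots,d\}$ and $\Delta=\{\bx\in\R^d_{>0}\mid\|\bx\|_1=1\}$. In Section~\ref{sec:algo} we define a countable set $\Scal$ of substitutions on $\A$ with positive unimodular incidence matrices $M_\sigma$. One of them, denoted by $\tau$, is a large power of the $d$-bonacci substitution. The others come from the Rauzy induction of a circle rotation, viewed as an exchange of $d$ intervals. The simplices $\Delta_\sigma=\Delta\cap M_\sigma\R^d_{>0}$ are pairwise disjoint, and the algorithm is
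\[
F(\bx)=\frac{M_\sigma^{-1}\bx}{\|M_\sigma^{-1}\bx\|_1}\qquad\text{for }\bx\in\Delta_\sigma .
\]
Let $\Omega$ be the set of points at which all iterates of $F$ are defined. A point $\bx\in\Omega$ has a \emph{directive sequence} $(\sigma_n)_{n\in\N}$, given by $F^n(\bx)\in\Delta_{\sigma_n}$, and an associated word
\[
W(\bx)=\lim_{n\to\infty}\sigma_0\sigma_1\cdots\sigma_n(1).
\]
We call an $F$-invariant probability measure $\mu$ on $\Omega$ \emph{integrable} if $\sum_{\sigma\in\Scal}\mu(\Delta_\sigma)\log\|M_\sigma\|<\infty$.

\begin{maintheorem}\label{thm:A}
The set $\Omega$ has full Lebesgue measure in $\Delta$. Taking directive sequences is a bijection from $\Omega$ to $\Scal^\N$ that conjugates $F$ to the shift. The map $F$ has an integrable ergodic invariant probability measure $\nu$ whose density is bounded away from $0$ and $\infty$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
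For every $\bx\in\Omega$, the word $W(\bx)$ is uniformly recurrent and dendric, its factor complexity is $(d-1)n+1$ for all $n$, and its vector of letter frequencies is $\bx$.
\end{maintheorem}

The next statement is the counterpart, in every dimension, of~\cite[Theorem~C]{CLL}. Its first part applies in particular to $\mu=\nu$.

\begin{maintheorem}\label{thm:C}
\begin{enumerate}
\item Let $\mu$ be an integrable ergodic $F$-invariant probability measure with $\mu(\Delta_\tau)>0$. Then $W(\bx)$ is balanced for $\mu$-almost every $\bx$, and the second Lyapunov exponent satisfies
\[
\theta_2^\mu\leq-\mu(\Delta_\tau)\log2<0.
\]
\item Outside a subset of $\Delta$ of Hausdorff dimension less than $d-1$, every $\bx$ belongs to $\Omega$ and $W(\bx)$ is balanced.
\end{enumerate}
\end{maintheorem}

The idea is the following. The Rauzy induction of a rotation applies to almost every vector, but it does not give balanced words. However, a run of this induction expands the hyperplane orthogonal to the frequency vector by a bounded factor, \emph{whatever its length}, provided that it stops at a suitable time. We can thus wait for the vector to enter the small simplex $\Delta_\tau$, where a single step contracts more than the whole wait has expanded. The combinatorial part of the proof shows that the two kinds of steps can be interleaved without increasing the complexity.

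\subsection*{Applications}
Theorems~\ref{thm:B} and~\ref{thm:C} give the following at once.

\begin{maincorollary}\label{cor:D}
For every $d\geq3$, every vector of $\Delta$ outside a set of Hausdorff dimension less than $d-1$ is the vector of letter frequencies of a balanced, uniformly recurrent, dendric word of complexity $(d-1)n+1$.
\end{maincorollary}

By~\cite{BC}, these words are also balanced with respect to each of their factors. Combining our theorems with a criterion of Berth\'e, Steiner and Thuswaldner~\cite{BST23}, we obtain a second consequence.

\begin{maincorollary}\label{cor:E}
For every $k\geq2$, almost every translation of $\T^k$ has a bounded natural coding by a minimal, dendric and balanced shift on $k+1$ letters, of complexity $kn+1$.
\end{maincorollary}

We do not prove that \emph{every} vector with rationally independent entries is the frequency vector of a balanced word of complexity $(d-1)n+1$. To our knowledge this is open even for $d=3$. Note also that $F$, like the Gauss map, has infinitely many branches, whereas the algorithm of~\cite{CLL} has two. Its substitutions are nevertheless products of the finitely many elementary substitutions $a\mapsto ab$ and $a\mapsto ba$.

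\subsection*{Comparison with earlier constructions}
Two classical families have complexity $(d-1)n+1$. Codings of interval exchanges realize all rationally independent frequencies, but they are typically unbalanced; for rotations this is Kesten's theorem~\cite{Kes}. Arnoux--Rauzy words~\cite{AR} are typically balanced~\cite{AD19,DHS}, but their frequencies are confined to the Rauzy gasket. Our words alternate between the two families.

Corollary~\ref{cor:E} was known for $k=2$~\cite{BST23,FN}. For $k=3$, balanced codings were obtained in~\cite{BST23} from Brun's algorithm, without the complexity $3n+1$. Negativity of the second Lyapunov exponent is known for several algorithms in low dimension, see~\cite{BST21} and the recent paper~\cite{ILT}. The experiments of~\cite{BST21} indicate that it fails in high dimension for the algorithms of Brun, Jacobi--Perron and Selmer.

Several of our tools are borrowed. Combining non-expanding matrices with one contracting matrix is the method of Avila and Delecroix~\cite{AD19}, also used in~\cite{CLL}. Berth\'e and Labb\'e~\cite{BL} proposed mixing Arnoux--Rauzy steps with another algorithm, and long blocks of a Pisot substitution play a role in~\cite{BST23}. The use of two orders on the alphabet to control extensions follows Ferenczi and Zamboni~\cite{FZ} and Gheeraert and Leroy~\cite{GL}. The passage from large deviations to Hausdorff dimension is in the spirit of~\cite{AD16}.

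\subsection*{Structure of the article}
Section~\ref{sec:algo} defines the algorithm, and Section~\ref{sec:norm} contains the main estimate on its matrices. Theorem~\ref{thm:A} is proved in Section~\ref{sec:symbolic}, Theorem~\ref{thm:C} in Sections~\ref{sec:balance} and~\ref{sec:lyapunov}, and Theorem~\ref{thm:B} in Section~\ref{sec:complexity}. Section~\ref{sec:torus} deals with toral translations.

\section{A $(d-1)$-dimensional continued fraction algorithm}\label{sec:algo}

\subsection{Background on substitutions and matrices}
The incidence matrix of a substitution $\sigma$ is $M_\sigma=(|\sigma(b)|_a)_{a,b\in\A}$, where $|u|_a$ counts the occurrences of $a$ in $u$. We write $\sigma_{[0,n)}=\sigma_0\cdots\sigma_{n-1}$, $M_n=M_{\sigma_n}$ and $M_{[0,n)}=M_0\cdots M_{n-1}$. We let $\|M\|$ be the operator norm of $M$ for $\|\cdot\|_1$, which is also that of the transpose $\tr{M}$ for $\|\cdot\|_\infty$. For a nonnegative matrix it is the largest column sum.

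Let $\lambda$ be the normalized Lebesgue measure on $\Delta$. For a nonnegative matrix $M\in\mathrm{GL}_d(\Z)$, put $h_M(\bx)=M\bx/\|M\bx\|_1$ and $\Delta_M=h_M(\Delta)$. It is classical that the Jacobian of $h_M$ is $\|M\bx\|_1^{-d}$ and that
\begin{equation}\label{eq:volume}
\lambda(\Delta_M)=\prod_{a\in\A}\|Me_a\|_1^{-1}.
\end{equation}
Nonnegative matrices do not expand the Hilbert metric, and positive ones contract it. Hence, given finitely many positive matrices, there are $C>0$ and $\rho<1$ such that
\begin{equation}\label{eq:diam}
\operatorname{diam}\Delta_M\leq C\rho^k
\end{equation}
whenever $M$ is a product of nonnegative unimodular matrices, $k$ of which are among the given ones. Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on $d$ and on the choices made in defining $F$.

\subsection{Rauzy induction on a rotation}
Let $\pi$ be a pair of total orders on $\A$, called the \emph{top} and \emph{bottom} orders, and let $\bx\in\R^d_{>0}$. The interval exchange $T_{\pi,\bx}$ cuts $[0,\|\bx\|_1)$ into intervals $I_a$ of length $x_a$, arranged in the top order, and rearranges them in the bottom order. We start from
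\[
\pi_0=\begin{pmatrix}1&2&\cdots&d-1&d\\2&3&\cdots&d&1\end{pmatrix}.
\]
For $\bx\in\Delta$, the map $T_{\pi_0,\bx}$ is the rotation by $-x_1$ on $\R/\Z$.

Let $t$ and $b$ be the last letters of the top and bottom orders of $\pi$. Two arrows leave $\pi$, each carrying a substitution that changes a single letter.
\begin{itemize}
\item The \emph{top arrow} moves $b$ to the place just after $t$ in the bottom order, and carries $b\mapsto bt$.
\item The \emph{bottom arrow} moves $t$ to the place just after $b$ in the top order, and carries $t\mapsto bt$.
\end{itemize}
The pairs reachable from $\pi_0$ are the vertices of the \emph{Rauzy diagram}. For a path $\gamma$ starting at $\pi_0$, let $\sigma_\gamma$ be the product of the substitutions along $\gamma$, written from left to right. Let $M_\gamma$ be its matrix and let $\Delta_\gamma=\Delta_{M_\gamma}$. We call $\|M_\gamma\|$ the norm of $\gamma$. Appending an arrow does not decrease the norm and at most doubles it. We use the following standard facts~\cite{Rau,Yoc}.
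\begin{enumerate}
\item[(R1)] The diagram is strongly connected, and $t\neq b$ at every vertex.
\item[(R2)] If $\gamma$ is a prefix of $\gamma'$, then $\Delta_{\gamma'}\subset\Delta_\gamma$. If neither path is a prefix of the other, the two simplices are disjoint.
\item[(R3)] Let $\bx=M_\gamma\by\in\Delta_\gamma$, let $T=T_{\pi_0,\bx}$, and let $\gamma$ end at $\pi$. The first return map of $T$ to $J=[0,\|\by\|_1)$ is $T_{\pi,\by}$. Its interval $J_a$, of length $y_a$, has return time $|\sigma_\gamma(a)|$. The intervals $T^kJ_a$ with $0\leq k<|\sigma_\gamma(a)|$ are disjoint, and their itinerary through the partition $(I_i)_{i\in\A}$ is $\sigma_\gamma(a)$.
\item[(R4)] If the entries of $\bx\in\Delta$ are rationally independent, there is a unique infinite path all of whose prefixes $\gamma$ satisfy $\bx\in\Delta_\gamma$. Along it, $M_\gamma$ is eventually positive and the length of $J$ tends to $0$.
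\end{enumerate}
We also need Kerckhoff's lemma.

\begin{lemma}[{\cite[Corollary~1.7]{Ker}, see also~\cite[Appendix~A]{AGY}}]\label{lem:kerckhoff}
There are $K_0,\beta_0>0$ with the following property. For every path $\gamma$ from $\pi_0$, a proportion at least $\beta_0$ of $\Delta_\gamma$ is covered by simplices $\Delta_{\gamma\gamma'}$ such that $\|M_{\gamma\gamma'}\|\leq K_0\|M_\gamma\|$ and any two column sums of $M_{\gamma\gamma'}$ have ratio at most $K_0$.
\end{lemma}

Fix a loop $\eta$ at $\pi_0$ such that $M_\eta$ is positive, every $\sigma_\eta(a)$ begins with $1$, and the last arrow of $\eta$ is a top arrow. To find one, take a path as in (R4), long enough for $M_\gamma$ to be positive and for $J$ to lie in $I_1$. Then return to $\pi_0$ and append the top arrow at $\pi_0$, which is a loop.

Let $\G$ be the set of loops at $\pi_0$ that end with $\eta$. It is closed under concatenation. The letter $1$ stays first in the top order, so $\sigma_\gamma(1)$ begins with $1$ for every path $\gamma$. Hence, for $\gamma\in\G$, every $\sigma_\gamma(a)$ begins with $1$.

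\subsection{The algorithm}
The Arnoux--Rauzy substitution $\alpha_a$ fixes $a$ and maps each letter $i\neq a$ to $ai$. The $d$-bonacci substitution $\varphi$ maps $i$ to $1(i+1)$ for $i<d$, and $d$ to $1$. It is the product of $\alpha_1$ and a cyclic permutation, which gives $\varphi^d=\alpha_1\alpha_2\cdots\alpha_d$. The matrix of $\varphi^d$ is positive. We set
\[
\tau=(\alpha_1\alpha_2\cdots\alpha_d)^N,
\]
where $N\geq1$ is chosen in Lemma~\ref{lem:tau}.

Among the loops $\gamma\in\G$ with $\Delta_\gamma\cap\Delta_\tau=\emptyset$, let $\Gamma$ be the set of those that are minimal for the prefix order. Put
\[
\Scal=\{\tau\}\cup\{\sigma_\gamma\mid\gamma\in\Gamma\}.
\]
By (R2), the simplices $\Delta_\sigma$ with $\sigma\in\Scal$ are pairwise disjoint, and $F$ is defined as $h_{M_\sigma}^{-1}$ on $\Delta_\sigma$. Every $\sigma\in\Scal$ has a positive matrix and all its images begin with $1$. The limit $W(\bx)$ therefore exists for all $\bx\in\Omega$. The simplices $\Delta_{M_{[0,n)}}$ are called the \emph{$n$-cylinders}.

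\section{Norm of matrices and convergence}\label{sec:norm}

The first lemma is an estimate of Denjoy--Koksma type. Its constant does not depend on the length of the loop.

\begin{lemma}\label{lem:rotation}
Let $\kappa=\|M_\eta\|$ and $C_0=3d\kappa^2$. For all $\gamma\in\G$, $\bx\in\Delta_\gamma$ and $\bz\in\bx^\perp$, we have
\[
\|\tr{M_\gamma}\bz\|_\infty\leq C_0\|\bz\|_\infty.
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma'\eta$, $\bx=M_{\gamma'}\by$ and $\by=M_\eta\by'$, and put $\ell=\|\by\|_1$. Since $M_\eta$ is a positive integer matrix, $y_a\geq\|\by'\|_1\geq\ell/\kappa$ for every $a$.

Apply (R3) to $\gamma'$. Here $T$ is the rotation by $\omega=-x_1$. Fix a letter $a$ and a point $s\in J_a$, and let $q=|\sigma_{\gamma'}(a)|$. The $q$ intervals $T^kJ_a$ are disjoint, so $qy_a\leq1$ and $q\ell\leq\kappa$. Both $s$ and $T^qs$ lie in $J$, so $|q\omega-p|<\ell$ for some integer $p$.

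Let $g=\gcd(p,q)$. If $g>1$, the arcs $J_a$ and $T^{q/g}J_a$ are disjoint, whence
\[
\ell/\kappa\leq y_a\leq\operatorname{dist}(q\omega/g,\Z)<\ell/g .
\]
Thus $g\leq\kappa$ in all cases.

The points $s+kp/q$ with $0\leq k<q$ form $g$ copies of a set of $q/g$ equally spaced points of the circle. An arc of length $r$ therefore contains $qr$ of them, up to an error of at most $g$. Moreover, $T^ks$ is within $\ell$ of $s+kp/q$. Counting the visits to $I_i$, we get
\[
\big|(M_{\gamma'})_{i,a}-qx_i\big|\leq g+2q\ell\leq3\kappa\qquad(i\in\A).
\]
Since $\bz\perp\bx$, the $a$-th entry of $\tr{M_{\gamma'}}\bz$ equals $\sum_iz_i\big((M_{\gamma'})_{i,a}-qx_i\big)$. Its absolute value is at most $3d\kappa\|\bz\|_\infty$. Applying $\tr{M_\eta}$ multiplies the bound by $\kappa$.
\end{proof}

\begin{lemma}\label{lem:tau}
If $N$ is large enough, then for all $\bx\in\Delta_\tau$ and $\bz\in\bx^\perp$ we have
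\[
\|\tr{M_\tau}\bz\|_\infty\leq\frac1{2C_0}\|\bz\|_\infty.
\]
\end{lemma}

\begin{proof}
The characteristic polynomial $X^d-X^{d-1}-\dots-1$ of the primitive matrix $M_\varphi$ is the minimal polynomial of a Pisot number $\xi$~\cite{Bra}. Hence $M_\varphi^n=\xi^n\mathbf u\,\tr{\mathbf v}+R_n$, where $\mathbf u,\mathbf v$ are positive vectors and $R_n\to0$. If $\by$ is positive and $\bz\perp M_\varphi^n\by$, then
\[
\xi^n|\langle\bz,\mathbf u\rangle|=\frac{|\langle\bz,R_n\by\rangle|}{\langle\mathbf v,\by\rangle}\leq\frac{\|R_n\|\,\|\bz\|_\infty}{\min_av_a}.
\]
So $\|\tr{M_\varphi^n}\bz\|_\infty\leq(1+\max_av_a/\min_av_a)\|R_n\|\,\|\bz\|_\infty$. Take $n=dN$ large.
\end{proof}

From now on $N$ is fixed as in Lemma~\ref{lem:tau}. For $\bx\in\Omega$, let $k_n=\#\{j<n\mid\sigma_j=\tau\}$.

\begin{proposition}\label{prop:contraction}
For all $\bx\in\Omega$, $\bz\in\bx^\perp$ and $n\in\N$, we have
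\[
\|\tr{M_{[0,n)}}\bz\|_\infty\leq C_0\,2^{-k_n}\|\bz\|_\infty.
\]
\end{proposition}

\begin{proof}
Group together consecutive factors that differ from $M_\tau$. This gives $M_{[0,n)}=P_1\cdots P_r$, where $k_n$ factors equal $M_\tau$ and the others, at most $k_n+1$ in number, are of the form $M_\gamma$ with $\gamma\in\G$. The vector $(P_1\cdots P_{i-1})^{-1}\bx$ is proportional to a point of $\Delta_{P_i}$ and is orthogonal to $\tr{(P_1\cdots P_{i-1})}\bz$. Lemmas~\ref{lem:rotation} and~\ref{lem:tau} thus apply to the factors in turn. They give the constant $C_0^{k_n+1}(2C_0)^{-k_n}$.
\end{proof}

\section{Symbolic representation of $(\Omega,F)$}\label{sec:symbolic}

We first show that the simplices $\Delta_\sigma$ fill $\Delta$ at a polynomial rate.

\begin{proposition}\label{prop:tails}
There is $Q>1$ such that the following holds for every $m\in\N$. The points of $\Delta$ that have rationally independent entries and lie in no $\Delta_\sigma$ with $\sigma\in\Scal$ and $\|M_\sigma\|\leq2Q^m$ are covered by disjoint simplices $\Delta_\gamma$, with $\|M_\gamma\|\leq2Q^m$, of total measure at most $Ce^{-cm}$.
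\end{proposition}

\begin{proof}
By (R1), there is $L$ such that every vertex is the origin of a path of length at most $L$ ending with $\eta$. Append such a path to each of the prefix-minimal paths $\gamma\gamma'$ of Lemma~\ref{lem:kerckhoff}. Each column sum is multiplied by at most $2^LK_0$. Put $K=2^LK_0$ and $\beta=\beta_0K^{-d}$. By~\eqref{eq:volume}, a proportion at least $\beta$ of every $\Delta_\gamma$ is covered by simplices $\Delta_{\gamma\gamma''\eta}$ with $\|M_{\gamma\gamma''\eta}\|\leq K\|M_\gamma\|$.

Let $Q=4K$. For $\bx$ with rationally independent entries, let $\gamma_m(\bx)$ be the shortest prefix of its path whose norm is at least $Q^m$. This norm is at most $2Q^m$. The values of $\gamma_m$ have disjoint simplices.

Call step $j$ \emph{successful} if the part of $\gamma_{j+1}$ that follows $\gamma_j$ contains $\eta$. Since $2KQ^j<Q^{j+1}$, step $j$ is successful with $\lambda$-probability at least $\beta$, conditionally on $\gamma_j$. By comparison with a binomial law, the values of $\gamma_m$ with fewer than $\beta m/2$ successful steps have total measure at most $Ce^{-cm}$. We put their simplices in the cover.

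Let $\gamma$ be any other value of $\gamma_m$, with $m\geq1$, and let $\tilde\gamma$ be its longest prefix in $\G$. By~\eqref{eq:diam}, $\Delta_{\tilde\gamma}$ has diameter at most $C\rho^{\beta m/2}$. There are three cases.
\begin{itemize}
\item If $\Delta_{\tilde\gamma}$ is disjoint from $\Delta_\tau$, some prefix of $\gamma$ lies in $\Gamma$, and its norm is at most $2Q^m$.
\item If $\Delta_{\tilde\gamma}\subset\Delta_\tau$, then $\Delta_\gamma\subset\Delta_\tau$.
\item Otherwise $\Delta_\gamma$ lies within distance $C\rho^{\beta m/2}$ of the boundary of $\Delta_\tau$. We add these simplices to the cover. Their total measure is at most $C\rho^{\beta m/2}$.
\end{itemize}
This proves the claim for $m\geq1$ with $2Q^m\geq\|M_\tau\|$. The finitely many other $m$ are handled by enlarging $C$.
\end{proof}

It follows that $Z=\Delta\setminus\bigcup_{\sigma\in\Scal}\Delta_\sigma$ is a null set. It also follows that, for some $s>0$,
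\begin{equation}\label{eq:moment}
\sum_{\sigma\in\Scal}\lambda(\Delta_\sigma)\|M_\sigma\|^s<\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The set $\Delta\setminus\Omega$ is a countable union of sets $h_M(Z)$, so it is null. By~\eqref{eq:diam}, the $n$-cylinders have diameter at most $C\rho^n$. As the matrices are positive, the closure of an $(n+1)$-cylinder lies inside the corresponding $n$-cylinder. Hence every element of $\Scal^\N$ is the directive sequence of exactly one point.

For $n\geq1$, the matrix $M=M_{[0,n)}$ has the form $M'P$, with $M'$ nonnegative and $P\in\{M_\tau,M_\eta\}$. Its column sums lie between the sum of all entries of $M'$ and $\|P\|$ times this sum. The Jacobian of $h_M$ thus varies by a factor at most $D=\max(\|M_\tau\|,\|M_\eta\|)^d$. For every Borel set $B\subset\Delta$, we get
\begin{equation}\label{eq:distortion}
D^{-1}\lambda(B)\leq\frac{\lambda(h_M(B))}{\lambda(\Delta_M)}\leq D\lambda(B).
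\end{equation}

The rest is R\'enyi's classical argument. Summing over the $n$-cylinders gives $D^{-1}\lambda\leq F^n_*\lambda\leq D\lambda$. A weak limit of the Ces\`aro means of the densities of $F^n_*\lambda$ is an invariant density with values in $[D^{-1},D]$. Let $\nu$ be the corresponding measure. By~\eqref{eq:distortion}, an invariant set $B$ fills a proportion at least $\lambda(B)/D$ of every cylinder. The cylinders generate the Borel sets, so $\lambda(B)\in\{0,1\}$ and $\nu$ is ergodic. It is integrable by~\eqref{eq:moment}.
\end{proof}

\section{Balance property}\label{sec:balance}

The following criterion is an instance of~\cite[Theorem~5.8]{BD}. We include the short proof.

\begin{lemma}\label{lem:balance}
Let $\bx\in\Omega$. If $\sum_{n\geq0}2^{-k_n}\|M_n\|<\infty$, then $W(\bx)$ is balanced.
\end{lemma}

\begin{proof}
Every prefix $u$ of $W(\bx)$ can be written as $\sigma_{[0,n)}(u_n)\cdots\sigma_{[0,1)}(u_1)u_0$, where each $u_j$ is a prefix of the image of a letter under $\sigma_j$. In particular $|u_j|\leq\|M_j\|$. The vector $\bz=e_a-x_a\tr{(1,\dots,1)}$ is orthogonal to $\bx$ and satisfies $\|\bz\|_\infty\leq1$. Proposition~\ref{prop:contraction} gives
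\[
\big||u|_a-x_a|u|\big|\leq\sum_j|u_j|\,\|\tr{M_{[0,j)}}\bz\|_\infty\leq C_0\sum_{j\geq0}2^{-k_j}\|M_j\|.
\]
In two factors of equal length, the numbers of occurrences of $a$ thus differ by at most four times this bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1), balance]
By the ergodic theorem, $\mu$-almost surely $k_n/n\to\mu(\Delta_\tau)>0$ and $\frac1n\log\|M_n\|\to0$. So Lemma~\ref{lem:balance} applies.
\end{proof}

For the dimension estimate, let $H_\epsilon$ denote the Hausdorff content of dimension $d-1-\epsilon$, where $0<\epsilon<1$.

\begin{lemma}\label{lem:content}
For every nonnegative $M\in\mathrm{GL}_d(\Z)$, we have $H_\epsilon(\Delta_M)\leq C\lambda(\Delta_M)\|M\|^{d\epsilon}$.
\end{lemma}

\begin{proof}
The inradius of a simplex is proportional to its volume divided by its boundary area, and the boundary area of $\Delta_M$ is at most that of $\Delta$. By~\eqref{eq:volume}, the inradius of $\Delta_M$ is at least $r=c\|M\|^{-d}$. The $r$-neighbourhood of $\Delta_M$ is then contained in a copy of $\Delta_M$ dilated by $2$. So $\Delta_M$ is covered by at most $C\lambda(\Delta_M)r^{1-d}$ balls of radius $r$, and the bound follows.
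\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Remove from $Z$ the countably many rational hyperplanes, which have dimension $d-2$. By Proposition~\ref{prop:tails} and Lemma~\ref{lem:content}, the rest has content at most $Ce^{-cm}(2Q^m)^{d\epsilon}$ for every $m$. This tends to $0$ if $\epsilon$ is small. Hence $Z$ has dimension less than $d-1$. So does $\Delta\setminus\Omega$, which is a countable union of Lipschitz images of $Z$.

Put $\delta=\lambda(\Delta_\tau)/D$. By~\eqref{eq:distortion} and~\eqref{eq:moment}, conditionally on $\sigma_0,\dots,\sigma_{n-1}$, the $\lambda$-probability that $\sigma_n=\tau$ is at least $\delta$, and the expectation of $\|M_n\|^s$ is at most a constant $A$. Let $B_n$ be the union of the $(n+1)$-cylinders on which
\[
k_n<\delta n/2\qquad\text{or}\qquad\|M_n\|>2^{\delta n/4}.
\]
Comparison with a binomial law and Markov's inequality give $\lambda(B_n)\leq Ce^{-cn}$. We also have $\int\|M_{[0,n+1)}\|^s\,d\lambda\leq A^{n+1}$. Take $\epsilon$ with $v=d\epsilon/s<1$. Lemma~\ref{lem:content} and H\"older's inequality give
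\[
H_\epsilon(B_n)\leq C\int_{B_n}\|M_{[0,n+1)}\|^{d\epsilon}\,d\lambda\leq Ce^{-c(1-v)n}A^{v(n+1)}.
\]
For small $\epsilon$ this is summable, so $\limsup B_n$ has dimension at most $d-1-\epsilon$. If $\bx\in\Omega\setminus\limsup B_n$, then $2^{-k_n}\|M_n\|\leq2^{-\delta n/4}$ for all large $n$, and $W(\bx)$ is balanced by Lemma~\ref{lem:balance}.
\end{proof}

\section{The second Lyapunov exponent}\label{sec:lyapunov}

Let $\mu$ be an integrable ergodic invariant measure. The Lyapunov exponent $\theta_i^\mu$ is the almost sure limit of $\frac1n\log s_i(M_{[0,n)})$, where $s_1\geq\dots\geq s_d$ are the singular values. Since the matrices are positive and integral, $\theta_1^\mu\geq\log d>0$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(1), exponent]
By the min-max principle, $s_2(M)$ is at most the Euclidean norm of the restriction of $\tr{M}$ to any hyperplane. Taking the hyperplane $\bx^\perp$, Proposition~\ref{prop:contraction} gives $s_2(M_{[0,n)})\leq\sqrt d\,C_02^{-k_n}$. Since $k_n/n\to\mu(\Delta_\tau)$ almost surely, we get $\theta_2^\mu\leq-\mu(\Delta_\tau)\log2$.
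\end{proof}

\section{Factor complexity}\label{sec:complexity}

\subsection{Extension sets and ordered languages}
By a \emph{language} we mean the set of factors of a subshift of $\A^\Z$ in which every letter occurs. For a language $\Lcal$ and a word $u\in\A^*$, put
\[
E^-(u)=\{a\in\A\mid au\in\Lcal\},\qquad E^+(u)=\{a\in\A\mid ua\in\Lcal\}.
\]
These sets are empty if $u\notin\Lcal$. The \emph{extension graph} of $u\in\Lcal$ is the bipartite graph on $E^-(u)\sqcup E^+(u)$ with an edge $(a,a')$ whenever $aua'\in\Lcal$. A language, or a word with that language, is \emph{dendric} if all its extension graphs are trees~\cite{tree}. For a substitution $\sigma$, we let $\sigma\cdot\Lcal$ be the set of factors of the words $\sigma(v)$ with $v\in\Lcal$.

Given a total order on $\A$, a \emph{link} is a set of two consecutive letters. There are $d-1$ links.

\begin{definition}
A language is \emph{left-ordered} by a total order if
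\begin{enumerate}
\item every set $E^-(u)$ is an interval, and
\item for every link $e$ there is a right-infinite word $\br_e$ such that $e\subset E^-(u)$ if and only if $u$ is a prefix of $\br_e$.
\end{enumerate}
\emph{Right-ordered} languages are defined symmetrically, using the sets $E^+(u)$ and the suffixes of left-infinite words $\bs_e$.
\end{definition}

\begin{lemma}\label{lem:ordered}
A left-ordered language is dendric and has complexity $(d-1)n+1$.
\end{lemma}

\begin{proof}
For $u\in\Lcal$, the interval $E^-(u)$ contains $\#E^-(u)-1$ links. Each link is contained in $E^-(u)$ for exactly one $u$ of length $n$. Summing over these $u$ gives $p(n+1)-p(n)=d-1$.

Each link contained in $E^-(u)$ is contained in $E^-(ua)$ for exactly one letter $a$. So consecutive left vertices have a common neighbour, and the extension graph of $u$ is connected. Its number of edges is
\[
\sum_{a\in E^+(u)}\#E^-(ua)=\#E^+(u)+\#E^-(u)-1,
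\]
so it is a tree.
\end{proof}

Let $\pi$ be a pair of orders whose last letters $t$ (top) and $b$ (bottom) are distinct. We say that $\Lcal$ is \emph{$\pi$-ordered} if it is left-ordered by the bottom order and right-ordered by the top order. To follow a Rauzy arrow we need one more piece of information, which for an interval exchange describes the right endpoint of the interval. Let $t^+$ be the successor of $t$ in the bottom order, and $b^+$ the successor of $b$ in the top order. Consider the conditions
\begin{align*}
(\mathrm B^-)\qquad& tv\in\Lcal\ \text{ and }\ t^+v\in\Lcal\ \Longrightarrow\ btv\in\Lcal,\\
(\mathrm B^+)\qquad& vb\in\Lcal\ \text{ and }\ vb^+\in\Lcal\ \Longrightarrow\ vbt\in\Lcal,
\end{align*}
where $v$ ranges over $\A^*$.

\subsection{Images of ordered languages}
In the next two lemmas, primes refer to the language $\Lcal'$.

\begin{lemma}\label{lem:arrow}
Let $\pi\to\pi'$ be an arrow of the Rauzy diagram, with substitution $\sigma$, and let $\Lcal'$ be $\pi'$-ordered. Assume that, relative to $\pi'$, the language $\Lcal'$ satisfies $(\mathrm B^-)$ in the case of a top arrow and $(\mathrm B^+)$ in the case of a bottom arrow. Then $\Lcal=\sigma\cdot\Lcal'$ is $\pi$-ordered and satisfies both $(\mathrm B^-)$ and $(\mathrm B^+)$ relative to $\pi$.
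\end{lemma}

\begin{proof}
Reversing words and swapping the two orders exchanges the two types of arrows, as well as $(\mathrm B^-)$ and $(\mathrm B^+)$. We may therefore assume that the arrow is a top arrow. Let $t,b$ be the last letters of $\pi$, so that $\sigma(b)=bt$.

The pairs $\pi$ and $\pi'$ have the same top order, and $f=\{t,b\}$ is a link of the bottom order of $\pi'$. Let $m$ be the last letter of that order. The hypothesis $(\mathrm B^-)$ reads
\begin{equation}\label{eq:hyp}
tv\in\Lcal'\ \text{ and }\ bv\in\Lcal'\ \Longrightarrow\ mtv\in\Lcal'.
\end{equation}
Let $\psi(a)$ be the last letter of $\sigma(a)$. The map $\psi$ is nondecreasing from the bottom order of $\pi'$ to that of $\pi$. Its image is $\A\setminus\{b\}$, and it identifies only $t$ and $b$. In particular, $b^-=\psi(m)$ is the predecessor of $b$ in the bottom order of $\pi$.

In $\Lcal$, the letter $b$ is always followed by $t$. A nonempty word $u\in\Lcal$ that does not end with $b$ is thus equal to $\sigma(v)$ for a unique $v\in\A^*$. An occurrence of $u$ comes from an occurrence of $v$ or, when $v=tw$, from an occurrence of $bw$. Since $\sigma$ preserves first letters, we obtain
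\[
E^+(u)=E'^+(v),\qquad E^-(u)=\psi(E'^-(v))
\]
if $v$ does not begin with $t$. If $v=tw$, we obtain
\[
E^+(u)=E'^+(tw)\cup E'^+(bw),\qquad
E^-(u)=\begin{cases}\psi(E'^-(v))\cup\{b\}&\text{if }bw\in\Lcal',\\ \psi(E'^-(v))&\text{otherwise.}\end{cases}
\]
The empty word has all letters as extensions on both sides.

\emph{Right extensions.} A word ending with $b$ has at most one right extension, so consider $u=\sigma(v)$ as above. If $tw$ and $bw$ both lie in $\Lcal'$, then $w$ is a prefix of $\br'_f$. The next letter of $\br'_f$ belongs to both intervals $E'^+(tw)$ and $E'^+(bw)$. Their union is therefore an interval, and each link contained in the union is contained in one of them.

So $E^+(u)$ is always an interval. It contains a link $e$ exactly when $v$ is a suffix of $\bs'_e$, or $v=tw$ and $bw$ is a suffix of $\bs'_e$. This means that $u$ is a suffix of $\sigma(\bs'_e)$. Hence $\Lcal$ is right-ordered, with $\bs_e=\sigma(\bs'_e)$.

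\emph{Left extensions.} If $u$ ends with $b$, then $E^-(u)=E^-(ut)$, so it is again enough to consider $u=\sigma(v)$. The set $\psi(E'^-(v))$ is an interval. If it is nonempty and $b\in E^-(u)$, then $v=tw$ with $tw,bw\in\Lcal'$, and it contains $b^-$ by~\eqref{eq:hyp}. So $E^-(u)$ is an interval.

The same argument shows that the link $\{b^-,b\}$ is contained in $E^-(u)$ exactly when $v=tw$ and $w$ is a prefix of $\br'_f$. Every other link $e$ of the bottom order of $\pi$ is the image under $\psi$ of a unique link $e'\neq f$. Since $E'^-(v)$ is an interval, $e\subset E^-(u)$ is equivalent to $e'\subset E'^-(v)$. Hence $\Lcal$ is left-ordered, with
\[
\br_{\{b^-,b\}}=t\,\sigma(\br'_f),\qquad\br_e=\sigma(\br'_{e'}).
\]

\emph{The two conditions.} Condition $(\mathrm B^+)$ holds because $b$ is always followed by $t$. For $(\mathrm B^-)$, let $e=\{t,t^+\}$, with $t^+$ taken in $\pi$. We must show that all prefixes of $bt\,\br_e$ lie in $\Lcal$.

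If $t^+\neq b$, then $e'=\{b,t^+\}$. All prefixes of $b\,\br'_{e'}$ lie in $\Lcal'$, and $\sigma(b\,\br'_{e'})=bt\,\br_e$.

If $t^+=b$, then $m=b$ and $e=\{b^-,b\}$. By~\eqref{eq:hyp}, all prefixes of $bt\,\br'_f$ lie in $\Lcal'$, and $\sigma(bt\,\br'_f)=bt\,t\,\sigma(\br'_f)=bt\,\br_e$.
\end{proof}

\begin{lemma}\label{lem:AR}
If $\Lcal'$ is $\pi_0$-ordered, then so is $\Lcal=\alpha_a\cdot\Lcal'$ for every $a\in\A$. If $a=1$, then $\Lcal$ also satisfies $(\mathrm B^-)$ relative to $\pi_0$.
\end{lemma}

\begin{proof}
In $\Lcal$, every letter other than $a$ is preceded and followed by $a$. A word of $\Lcal$ that begins and ends with $a$ is uniquely of the form $\alpha_a(v)a$ with $v\in\Lcal'$, and $E^\pm(\alpha_a(v)a)=E'^\pm(v)$. A word that begins with another letter has only the left extension $a$. A word $u$ that ends with another letter satisfies $E^-(u)=E^-(ua)$. So $\Lcal$ is left-ordered, with $\br_e=\alpha_a(\br'_e)$. Symmetrically, it is right-ordered, with $\bs_e=\alpha_a(\bs'_e)a$.

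For $\pi_0$ we have $t=d$ and $b=1$. If $a=1$, then $t$ is always preceded by $b$, which gives $(\mathrm B^-)$.
\end{proof}

\subsection{Factor complexity of the words $W(\bx)$}
Call a language \emph{admissible} if it is $\pi_0$-ordered and satisfies $(\mathrm B^-)$ relative to $\pi_0$.

\begin{proposition}\label{prop:admissible}
Admissible languages exist. If $\Lcal$ is admissible and $\sigma\in\Scal$, then $\sigma\cdot\Lcal$ is admissible.
\end{proposition}

\begin{proof}
The language $\Lcal_0$ of $\varphi$ is an Arnoux--Rauzy language~\cite{AR,DJP}. For each length, exactly one of its words has several left extensions, and that word has all $d$ of them. The same holds on the right. So $\Lcal_0$ is left-ordered and right-ordered by every order. Since $\Lcal_0=\alpha_1\cdots\alpha_d\cdot\Lcal_0$, it is admissible by Lemma~\ref{lem:AR}.

For $\sigma=\tau$, the second claim follows from Lemma~\ref{lem:AR}, because the leftmost factor of $\tau$ is $\alpha_1$. For $\sigma=\sigma_\gamma$, apply Lemma~\ref{lem:arrow} to the arrows of $\gamma$, from the last to the first. The last one is a top arrow, so it needs only $(\mathrm B^-)$. From then on both conditions are available.
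\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $j$, and choose $n$ such that $|\sigma_{[0,n)}(a)|\geq j$ for all $a$. Let $\mathbf w$ be an infinite word in which every letter occurs. All images under $\sigma_n$ begin with $1$. So the factors of length at most $j$ of $\sigma_{[0,n+1)}(\mathbf w)$ are exactly those of the words $\sigma_{[0,n)}(\sigma_n(a)1)$ with $a\in\A$. They do not depend on $\mathbf w$.

Since $W(\bx)=\sigma_{[0,n+1)}(W(F^{n+1}\bx))$, the word $W(\bx)$ has the same factors of length at most $j$ as the language $\sigma_{[0,n+1)}\cdot\Lcal_0$. That language is admissible by Proposition~\ref{prop:admissible}. As $j$ is arbitrary, Lemma~\ref{lem:ordered} shows that $W(\bx)$ is dendric and has the stated complexity.

Uniform recurrence follows from the positivity of the matrices. Finally, $W(\bx)$ is for every $n$ a concatenation of the words $\sigma_{[0,n)}(a)$. Their frequency vectors are the vertices of the $n$-cylinder of $\bx$, and these converge to $\bx$. So $W(\bx)$ has letter frequencies $\bx$.
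\end{proof}

\section{Codings of toral translations}\label{sec:torus}

We use the terminology of~\cite{BST23}. A shift is a \emph{bounded natural coding} of a translation of $\T^k$ if it codes the orbits with respect to a partition, up to null sets, of a bounded fundamental domain. Each piece must be the closure of its interior and have null boundary, and the map must act on each piece as a translation of $\R^k$.

\begin{theorem}[{\cite[Theorem~3.1]{BST23}}]\label{thm:BST}
Consider a $(d-1)$-dimensional continued fraction algorithm $F$ with nonnegative unimodular matrices, each of which is assigned one substitution having it as incidence matrix. Let $\nu$ be an integrable ergodic invariant probability measure such that $F$ maps null sets to null sets and $\theta_1^\nu>0>\theta_2^\nu$. Assume that there is a periodic point $\bx_0$ such that
\begin{enumerate}
\item the product of the substitutions over a period is a unimodular Pisot substitution whose shift has purely discrete spectrum, and
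\item the images under $F^n$ of the $n$-cylinders of $\bx_0$ have $\nu$-measure bounded away from $0$.
\end{enumerate}
Then, for $\nu$-almost every $\bx$, the $\Scal$-adic shift of $\bx$ is a bounded natural coding of the minimal translation by $(x_1,\dots,x_{d-1})$ on $\T^{d-1}$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Let $d=k+1$. The measure $\nu$ of Theorem~\ref{thm:A} has the required properties, by Theorem~\ref{thm:C} and because $F$ is piecewise projective. Let $\bx_0$ be the fixed point with directive sequence $(\tau,\tau,\dots)$. The substitution $\tau$ is a power of $\varphi$, so it is unimodular Pisot. Its shift is the $d$-bonacci shift, which has purely discrete spectrum~\cite{Sol,Bar}. Condition (2) holds because $F^n$ maps every $n$-cylinder onto $\Delta$.

By Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:BST}, the translation vectors that admit a coding as in the corollary contain a subset of $\T^k$ of positive measure. An element of $\mathrm{GL}_k(\Z)$ carries a bounded natural coding of a translation to a bounded natural coding, by the same shift, of the image translation. Since $\mathrm{GL}_k(\Z)$ acts ergodically on $\T^k$ for $k\geq2$, almost every translation admits such a coding.
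\end{proof}

\end{document}
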